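\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\IND}{\mathbf{1}}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Short proofs in mean quantum percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bordenave, Sen and Vir\'ag proved that the expected spectral measure is not purely atomic for supercritical bond percolation on $\dZ^2$, for the limit of supercritical Erd\H{o}s--R\'enyi graphs, and for unimodular trees with two or more ends. We give short proofs of these results. We handle finitely many eigenvalues at once, through a polynomial having them as roots. On a tree, we use only its leading coefficient, along disjoint lines produced by a Markov field. In the plane, the polynomial divides a single determinant of small degree.
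\end{abstract}

\section{Introduction}

The spectral measure of a sparse random graph typically has many atoms, created by small subgraphs. The question addressed in \cite{BSV} is whether the atoms carry all of the mass. For a probability measure $\mu$ on $\dR$, the mass of the continuous part is
\[
\cont(\mu)=1-\sup\{\mu(S): S\subset\dR \text{ finite}\}.
\]
We begin with the models in which \cite{BSV} found the exact threshold for $\cont(\mu)>0$.

\subsection{Erd\H{o}s--R\'enyi graphs and regular trees}

Let $\mu_c$ be the limit, as $n\to\infty$, of the empirical eigenvalue distribution of the adjacency matrix of $G(n,c/n)$. It equals the expected spectral measure of the Galton--Watson tree with Poisson offspring of mean $c$, see \cite{BL}.

\begin{theorem}\label{th:ER}
We have $\cont(\mu_c)>0$ exactly when $c>1$.
\end{theorem}

\begin{theorem}\label{th:reg}
Let $d\ge3$, and keep each edge of the $d$-regular tree independently with probability $p$. The expected spectral measure $\mu$ satisfies $\cont(\mu)>0$ exactly when $p>1/(d-1)$.
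\end{theorem}

The value $1/d$ in the arXiv version of \cite{BSV} corresponds to $d$ children per vertex.

\subsection{The square lattice}

\begin{theorem}\label{th:Z2}
Keep each edge of $\dZ^2$ independently with probability $p$. The expected spectral measure $\mu$ satisfies $\cont(\mu)>0$ exactly when $p>p_c=1/2$.
\end{theorem}

We use two classical facts about this model \cite[Chapters 5 and 11]{Grimmett}. For $p\le1/2$, all clusters are a.s.\ finite. For $p<1/2$, there is $\alpha>0$ such that, for all $n$, the cluster of the origin reaches sup-distance $n$ with probability at most $e^{-\alpha n}$.

\subsection{Unimodular graphs and their spectral measure}

A random connected, locally finite rooted graph $(G,o)$ with vertex set $V$ is \emph{unimodular} \cite{AL} if it obeys the mass transport principle
\[
\dE\sum_{v\in V}g(G,o,v)=\dE\sum_{v\in V}g(G,v,o)
\]
for all measurable $g\ge0$ that depend only on the isomorphism class of the doubly rooted graph. Random marks on $G$, such as a subgraph or a labeling, are \emph{invariant} if the marked graph is unimodular. Marks sampled from a law that depends only on the unrooted graph, including any earlier invariant marks, are invariant: apply the principle to the conditional expectation of $g$.

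The adjacency operator $A$ of a unimodular graph, defined on finitely supported functions, is a.s.\ essentially self-adjoint \cite[Proposition 2.2]{Bnotes}. The \emph{expected spectral measure} is
\[
\mu(S)=\dE\,P_S(o,o),
\]
where $P_S$ is the spectral projection of the closure of $A$ onto the Borel set $S$. We work in the real space $\ell^2(V)$. An eigenvector satisfies $\sum_{u\sim v}f(u)=\lambda f(v)$ at every vertex $v$, whether or not the degrees are bounded.

If $G$ is a.s.\ finite, then $\mu$ is carried by the countable set of algebraic integers, and $\cont(\mu)=0$. This settles the subcritical and critical cases of all the theorems above.

\subsection{Continuous spectrum in unimodular trees}

A tree has at least two ends precisely when it contains a bi-infinite path.

\begin{theorem}\label{th:trees}
Let $\mu$ be the expected spectral measure of a unimodular tree $(T,o)$.
\begin{enumerate}[(i)]
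\item If $T$ has at least two ends with positive probability, then $\cont(\mu)>0$.
\item If all degrees are at most $d$, where $d\ge2$, and $\theta$ is the probability that no bi-infinite path contains $o$, then $\cont(\mu)\ge(\dE\deg(o)-2\theta)/d$.
\item If $\dE\deg(o)>2$ and $\dE\deg(o)^2<\infty$, then $\cont(\mu)\ge(\dE\deg(o)-2)^2/(2\,\dE\deg(o)^2)$.
\end{enumerate}
\end{theorem}

The bounds in (ii) and (iii) are three times those in the arXiv version of \cite{BSV}.

Let $\pi$ be a law on $\{0,1,\dots\}$ with finite positive mean, and let $\widehat\pi$ be the law with $\widehat\pi(k)$ proportional to $(k+1)\pi(k+1)$. In the unimodular Galton--Watson tree, the root has offspring law $\pi$ and all other vertices have offspring law $\widehat\pi$.

\begin{corollary}\label{cor:GW}
Suppose that $\widehat\pi\ne\delta_1$. For the unimodular Galton--Watson tree, $\cont(\mu)>0$ exactly when the mean of $\widehat\pi$, which may be infinite, exceeds $1$.
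\end{corollary}

\subsection{Relation to earlier work}

Apart from the constants just mentioned, these results are due to Bordenave, Sen and Vir\'ag, and we know of no proof other than theirs. Later work has pursued other questions. Salez \cite{Salez} found a formula for each atom of a unimodular tree. Arras and Bordenave \cite{AB} obtained absolutely continuous spectrum for large $c$. Bordenave \cite{Blog} strengthened the labeling method of \cite{BSV} to get logarithmic regularity.

For trees, \cite{BSV} develops a theory of monotone labelings, which sorts vertices into three types and bounds each atom by eigenspaces of subgraphs. The labelings come from ensembles of disjoint lines, which are built by contracting paths and repeatedly splitting vertices, with a case analysis on the degree. We keep their line ensembles and their labels modulo $N$. We replace the labeling theory by the evaluation of a polynomial in $A$ at one vertex (Section \ref{sec:lead}), and the iterative construction by one Markov field (Lemma \ref{le:lines}). The gluing behind this field is the standard one on trees, and on a regular tree it gives the ensemble of \cite{BSV}. For finite matrices, powers of $A$ were used to bound sums of multiplicities by Kenter and Lin \cite{KL}.

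For $\dZ^2$, we keep from \cite{BSV} the expansion of a minor over disjoint paths, and the use of planarity. That approach goes back to Kim and Shader \cite{KS}; see also \cite{rigid}. We dispense with the other ingredients of the original proof: the greatest common divisor of all minors, minimal path matchings, L\"uck approximation and first passage percolation. In their place we factor the columns of one matrix, count boundary conditions in the manner of Delyon and Souillard \cite{DS}, and apply the sprinkling argument of \cite{ACCFR}. Planarity remains essential, and we prove nothing about $\dZ^d$ for $d\ge3$.

Sections \ref{sec:det} and \ref{sec:Z2} prove Theorem \ref{th:Z2}. Sections \ref{sec:lead} and \ref{sec:trees} prove the results on trees. The two parts are independent, and neither uses a result of \cite{BSV}.

\section{The leading coefficient technique}\label{sec:lead}

\begin{definition}
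An \emph{oriented line ensemble} in a tree is a function $\omega(v,w)=-\omega(w,v)\in\{-1,0,1\}$ on directed edges with the following property. At each vertex $v$, either all values $\omega(v,\cdot)$ vanish, or exactly one equals $1$ and exactly one equals $-1$. We write $L$ for the set of vertices of the second kind. The \emph{successor} of $v\in L$ is the neighbor $w\in L$ with $\omega(v,w)=1$.
\end{definition}

\begin{theorem}\label{th:lead}
If a unimodular tree carries an invariant oriented line ensemble, then $\cont(\mu)\ge\dP(o\in L)$.
\end{theorem}

We need the standard comparison of von Neumann dimensions, and include its proof.

\begin{lemma}\label{le:dim}
Let $P,Q$ be orthogonal projections on $\ell^2(V)$ that are determined measurably by a unimodular marked graph, without reference to the root. If $\ran P\cap\ker Q=\{0\}$ a.s., then $\dE P(o,o)\le\dE Q(o,o)$.
\end{lemma}

\begin{proof}
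Let $W$ be the partial isometry in the polar decomposition of $QP$. It is the strong limit of $QP(PQP+\varepsilon)^{-1/2}$ as $\varepsilon\downarrow0$, so it too is measurable and independent of the root. We have $WW^*\le Q$. The hypothesis gives $\ker QP=\ker P$, so $W^*W=P$. By mass transport,
\[
\dE P(o,o)=\dE\sum_vW(v,o)^2=\dE\sum_vW(o,v)^2\le\dE Q(o,o).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lead}]
Fix a set $S$ of $k\ge1$ real numbers and put $q(x)=\prod_{\lambda\in S}(x-\lambda)$. Every $f\in\ran P_S$ satisfies $q(A)f=0$ at each vertex. Since $q$ is monic and the graph is a tree,
\begin{equation}\label{eq:lead}
q(A)(u,w)=1\ \text{ if }\operatorname{dist}(u,w)=k,\qquad q(A)(u,w)=0\ \text{ if }\operatorname{dist}(u,w)>k.
\end{equation}

Fix $N>2k$. Exactly $N$ labelings $\eta:V\to\{0,\dots,N-1\}$ satisfy $\eta(w)-\eta(v)\equiv\omega(v,w)\pmod N$ on all edges, one for each value of $\eta(o)$. Choose one uniformly; it is invariant. Let
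\[
X=\{v\in L:\eta(v)<N-2k\}.
\]

We claim that no nonzero $f\in\ran P_S$ is supported in $X$. Otherwise, let $v$ have the largest label $j$ in the support of $f$, and let $w$ be the $k$-th successor of $v$. Then $\operatorname{dist}(v,w)=k$ and $\eta(w)=j+k$. Each step in the tree changes the label by at most one modulo $N$, and the only path from $w$ that makes $k$ downward steps leads to $v$. Hence every $u\neq v$ within distance $k$ of $w$ has its label in $\{j+1,\dots,j+2k\}$. There is no wrapping around, because $j+2k<N$. So $f(u)=0$ for all such $u$, and \eqref{eq:lead} gives the contradiction
\[
0=(q(A)f)(w)=f(v).
\]

Lemma \ref{le:dim}, with $P=P_S$ and $Q=\IND_{V\setminus X}$, now yields
\[
\mu(S)\le\dP(o\notin X)=1-(1-2k/N)\,\dP(o\in L).
\]
Let $N\to\infty$, and take the supremum over $S$.
\end{proof}

\section{The crossing determinant}\label{sec:det}

Let $\Lambda=\{1,\dots,n\}^2$ with $n\ge2$. A \emph{crossing} is a path in $\Lambda$ from the left side to the right side.

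\begin{theorem}\label{th:det}
Let $A$ be the adjacency matrix of a subgraph of the square grid with vertex set $\Lambda$, and suppose that this subgraph has $b$ vertex-disjoint crossings. If $f_1,\dots,f_r$ are linearly independent eigenvectors of $A$ that vanish on the left side, then $r\le n^2-bn$.
\end{theorem}

\begin{proof}
List the starting points of the crossings as $I=\{i_1,\dots,i_b\}$ and their endpoints as $J=\{j_1,\dots,j_b\}$, both from bottom to top. By planarity, any $b$ vertex-disjoint paths from $I$ to $J$ join $i_\ell$ to $j_\ell$ for every $\ell$. Form a matrix $M(z)$ from $z-A$ by deleting the rows in $J$ and the columns in $I$, and renaming column $j_\ell$ as $i_\ell$. Both its rows and its columns are then indexed by $\Lambda\setminus J$.

Consider a permutation of $\Lambda\setminus J$ that contributes a nonzero term to $\det M(z)$. Follow it from each $i_\ell$ until it first returns to $I$, say at $i_m$, and read this last vertex as $j_m$. This gives $b$ vertex-disjoint paths from $I$ to $J$ in the graph, so $m=\ell$ for each of them. Each path is therefore a whole cycle of the permutation. If it has $s$ edges, it contributes $s$ entries equal to $-1$ and the sign $(-1)^{s-1}$, for a total factor of $-1$. On the vertices outside the paths, the permutation is unconstrained and $M(z)$ agrees with $z-A$. Thus
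\[
\det M(z)=(-1)^b\sum_{\Pi}\det\bigl(z-A_{\Lambda\setminus\Pi}\bigr),
\]
where $\Pi$ runs over all families of $b$ vertex-disjoint paths from $I$ to $J$, and $A_{\Lambda\setminus\Pi}$ is the principal submatrix on the uncovered vertices. The sum is not empty. Its terms are monic of degree at most $n^2-bn$, since each path has at least $n$ vertices. Hence $\det M(z)$ is a nonzero polynomial of degree at most $n^2-bn$.

Now write $Af_t=\lambda_tf_t$. The $f_t$ vanish on $I$, so their restrictions to $\Lambda\setminus I$ are still independent. Take these restrictions, with coordinate $j_\ell$ renamed $i_\ell$, as the first $r$ columns of an invertible real matrix $B$. For $t\le r$, column $t$ of $M(z)B$ is $(z-\lambda_t)f_t|_{\Lambda\setminus J}$. So $\prod_{t=1}^r(z-\lambda_t)$ divides $\det M(z)$, and $r\le n^2-bn$.
\end{proof}

\section{Bond percolation on $\dZ^2$ above the threshold}\label{sec:Z2}

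We prove Theorem \ref{th:Z2}. Fix $p>1/2$, and let $b_n$ be the largest number of vertex-disjoint open crossings of $\Lambda$.

\paragraph{From crossings to continuous spectrum.}
For $\lambda\in\dR$, let $P_{\{\lambda\}}$ be the spectral projection for the open subgraph of the whole lattice, and let $R_\lambda=(P_{\{\lambda\}}(u,v))_{u,v\in\Lambda}$. The restrictions to $\Lambda$ of the vectors in $\ran P_{\{\lambda\}}$ form a space containing the columns of $R_\lambda$. Since $0\le R_\lambda\le1$, its dimension is at least $\tr R_\lambda$.

Now keep only those vectors that vanish on the left side of $\Lambda$ and at the $4n$ lattice neighbors of $\Lambda$ outside it. These are $5n$ linear conditions, so the restrictions still form a space of dimension at least $\tr R_\lambda-5n$. Its nonzero elements are $\lambda$-eigenvectors of the open subgraph on $\Lambda$, and they vanish on the left side. Eigenspaces for distinct $\lambda$ are independent, so Theorem \ref{th:det} gives, for every finite set $S$,
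\[
\sum_{\lambda\in S}(\tr R_\lambda-5n)\le n^2-nb_n.
\]
By translation invariance, $\dE\tr R_\lambda=n^2\mu(\{\lambda\})$. Hence $1-\mu(S)\ge(\dE b_n-5|S|)/n$, and
\begin{equation}\label{eq:cross}
\cont(\mu)\ge\limsup_{n\to\infty}\frac{\dE b_n}{n}.
\end{equation}

\paragraph{Counting crossings.}
Choose $\delta\in(0,1)$ with $p'=(1-\delta)p>1/2$. Closing each open edge independently with probability $\delta$ produces percolation with parameter $p'$. By Menger's theorem, some $b_n$ vertices meet all open crossings of the original configuration. At most $4b_n$ edges touch these vertices, so with conditional probability at least $\delta^{4b_n}$ no crossing survives.

In that event, a dual path crossing only closed edges joins the bottom of $\Lambda$ to the top. It has fewer than $n$ possible starting points and travels a vertical distance $n$. The dual parameter is $1-p'<1/2$, so exponential decay and Jensen's inequality give
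\[
\delta^{4\dE b_n}\le\dE\,\delta^{4b_n}\le ne^{-\alpha n}
\]
for some $\alpha>0$. With \eqref{eq:cross}, this shows that $\cont(\mu)\ge\alpha/(4\log(1/\delta))>0$. \qed

\section{Lines in unimodular trees}\label{sec:trees}

Throughout this section $(T,o)$ is a unimodular tree. A subforest $F$ is a set of edges, and $v\in F$ means $\deg_F(v)\ge1$. Its \emph{core} $F^*$ is the union of its bi-infinite paths. No vertex has degree $1$ in $F^*$.

\subsection{A Markov field of lines}

\begin{lemma}\label{le:lines}
Let $F$ be an invariant subforest with all degrees in $\{0\}\cup\{2,\dots,D\}$, where $D\ge2$. There is an invariant oriented line ensemble with $\dP(o\in L)=\dE\deg_F(o)/D$. Consequently,
\begin{equation}\label{eq:F}
\cont(\mu)\ge\dE\deg_F(o)/D.
\end{equation}
\end{lemma}

\begin{proof}
Given $(T,F)$, define a law $\nu_v$ for the values $\omega(v,\cdot)$ at each vertex $v$. With probability $\deg_F(v)/D$, pick a uniform ordered pair of distinct edges of $F$ at $v$ and give them the values $1$ and $-1$. All other values are $0$. An edge of $F$ then gets each of the values $\pm1$ with probability $1/D$, and any other edge gets $0$. So the two endpoints of an edge $e$ induce the same law $\nu_e$ on it.

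Sample the values at $o$ from $\nu_o$. Proceeding outwards, sample the values at each new vertex $v$ from $\nu_v$, conditioned on the value already given to the edge towards $o$. If $U$ is a finite subtree containing $o$, then an assignment of values to the edges touching $U$ has probability
\[
\prod_{v\in U}\nu_v(\omega)\Big/\prod_{e\text{ edge of }U}\nu_e(\omega),
\]
read as $0$ if the denominator vanishes. This expression does not involve the root. The law of $\omega$ is therefore the same for all starting vertices, and $\omega$ is invariant. The density is as stated, and \eqref{eq:F} follows from Theorem \ref{th:lead}.
\end{proof}

\subsection{Proof of Theorem \ref{th:trees}}

It remains to find a suitable $F$. We use the familiar mass transport estimate for pruning, which also appears in \cite{BSV}.

\begin{lemma}\label{le:core}
Every invariant subforest $F$ satisfies
\[
\dE\deg_F(o)\le\dE\deg_{F^*}(o)+2\,\dP(o\in F,\ o\notin F^*).
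\]
\end{lemma}

\begin{proof}
In each component of $F$, orient the edges of $F\setminus F^*$ towards the core if there is one, towards the unique end if the component is infinite without a core, and towards a uniformly chosen vertex if it is finite. The out-degree of $v$ is at most $\IND(v\in F,\ v\notin F^*)$. By mass transport, the in-degree and the out-degree of $o$ have the same mean.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:trees}]
(i) An invariant set of vertices that a.s.\ misses the root is a.s.\ empty, as one sees by sending unit mass from every vertex to each of its elements. Thus the core $C=T^*$ satisfies $\dP(o\in C)>0$. If $\deg_C(o)\le2$ a.s., the same holds at every vertex, and we apply \eqref{eq:F} to $C$ with $D=2$.

Otherwise $\dE\deg_C(o)>2\,\dP(o\in C)$. Let $F$ consist of the edges of $C$ whose endpoints both have degree at most $D$ in $C$. By monotone convergence, $\dE\deg_F(o)>2\,\dP(o\in C)$ for large $D$. Lemma \ref{le:core} then gives $\dE\deg_{F^*}(o)>0$, and we apply \eqref{eq:F} to $F^*$.

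(ii) Apply \eqref{eq:F} to $T^*$, and Lemma \ref{le:core} to $T$.

(iii) Put $m=\dE\deg(o)$, $s=\dE\deg(o)^2$ and $D=\lceil s/(m-2)\rceil$. Since $s\ge m^2\ge8(m-2)$, we have $D\ge8$. Let each vertex $v$ discard $(\deg(v)-D)_+$ of its edges uniformly at random, and let $F$ consist of the edges discarded by neither endpoint. Mass transport and the inequality $(y-D)_+\le y^2/(4D)$ give
\[
\dE\deg_F(o)-2\ge m-2-\frac{s}{2D}\ge\frac{m-2}{2}.
\]
Set $x=\dE\deg_{F^*}(o)/D$. Then $x\le\dP(o\in F^*)$, so Lemma \ref{le:core} gives $\dE\deg_F(o)\le Dx+2(1-x)$. By \eqref{eq:F},
\[
\cont(\mu)\ge x\ge\frac{\dE\deg_F(o)-2}{D-2}\ge\frac{(m-2)^2}{2s}.\qedhere
\]
\end{proof}

\subsection{Galton--Watson trees}

\begin{proof}[Proof of Corollary \ref{cor:GW} and Theorems \ref{th:ER} and \ref{th:reg}]
If $\widehat\pi\ne\delta_1$ has mean at most $1$, the tree is a.s.\ finite. If the mean exceeds $1$, then with positive probability the root has at least two children and two of their subtrees are infinite. Theorem \ref{th:trees}(i) then applies, which proves the corollary. Theorem \ref{th:ER} is the case $\pi=\widehat\pi=\mathrm{Poi}(c)$. Theorem \ref{th:reg} is the case $\pi=\mathrm{Bin}(d,p)$, $\widehat\pi=\mathrm{Bin}(d-1,p)$.
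\end{proof}

\begin{remark}
In \cite{BSV}, Theorem \ref{th:lead} is deduced from a bound on each atom, namely $\mu(\{\lambda\})\le\dE P'(o,o)$. Here $P'$ projects onto the $\lambda$-eigenspace of the forest induced on $V\setminus L$. We did not need this bound, but their argument for it is brief in the present notation.

Take $\eta$ as in Section \ref{sec:lead}, with $N\ge3$. A vertex outside $L$ has the same label as all its neighbors, so $P'$ commutes with functions of $\eta$, and $Q=\IND_{\{\eta\ge N-2\}}+\IND_{\{\eta<N-2\}}P'$ is a projection. Suppose that $f\ne0$, $Af=\lambda f$ and $Qf=0$. Let $j<N-2$ be the largest label in the support of $f$. If $v\in L$ has label $j$, the eigenvalue equation at its successor gives $f(v)=0$. Hence $g=f\IND_{\{\eta=j\}}$ lies in $\ran P'$, and $\|g\|^2=\langle g,f\rangle=\langle Qg,f\rangle=0$, a contradiction. Lemma \ref{le:dim} gives $\mu(\{\lambda\})\le2/N+\dE P'(o,o)$, and we let $N\to\infty$. Unoriented ensembles are covered too, since each line can be oriented by an independent fair coin.
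\end{remark}

\end{document}
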